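\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xs}{x^{\star}}
\newcommand{\as}{\alpha^{\star}}
\newcommand{\UP}{U_{\mathrm{P}}}
\newcommand{\Ccut}{\mathcal{C}_{\mathrm{cut}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}

\title{A Short Hardness Proof for Continuous Contract Design\\ over Polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

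\begin{abstract}
Klimm, Lippke, and Warode proved that it is NP-complete to decide whether a linear contract can reach a given utility when the agent has quadratic costs and spreads its effort over a cut-based polymatroid. We give a short, self-contained proof of this theorem. Like the original, it builds a reward curve that touches a line at exponentially many shares, by repeatedly making a translated copy of the curve. The bulk of the original proof follows the agent's best response between the two copies. We never determine the response there. A Lipschitz bound and three independent two-element gadgets take the place of that analysis. The proof also shows that the problem stays NP-hard for the cost $\|x\|^2/2$, where all activities have the same curvature.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A principal who pays an agent a share of the reward faces a trade-off: a larger share buys more effort, but leaves less of the result to the principal. For finite action sets, the complexity of finding the best share has been studied in depth~\cite{DEFK21,DFT24}. In the multitask models of economics, however, effort is a real vector~\cite{HM91}. Klimm, Lippke, and Warode~\cite{KLW26} recently examined this continuous setting under polymatroid constraints, which describe activities that compete for common resources.

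In their model with quadratic costs, an agent who is offered the share $\alpha$ picks the point $\xs(\alpha)$ of a polymatroid that maximizes $\alpha m^\top x-\sum_e\beta_ex_e^2/2$. The principal receives $(1-\alpha)\,m^\top\xs(\alpha)$. The agent's problem is convex, and the principal controls a single number. Even so, the decision version of the principal's problem is NP-complete for rank functions that are given explicitly by cuts in a digraph~\cite[Thm.~4.1]{KLW26}. The proof of this theorem is long. It develops a calculus for one-element extensions of submodular functions, sets up a parameter rule with eight parts, and verifies nine conditions at every level of a recursion by numerical estimates~\cite[Apps.~B.6 and~C]{KLW26}.

This paper gives a short proof of the whole theorem (Theorem~\ref{thm:main}). No result of~\cite{KLW26} is assumed.

\begin{description}
\item[Hardness.] We reduce from Subset Sum by a recursion whose step is given by a few closed formulas (Definitions~\ref{def:switch} and~\ref{def:step}). The resulting instances have $\beta_e=1$ for all $e$, whereas the curvatures in the original reduction range over exponentially many scales.
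\item[Membership in NP.] A certificate is a set of tight constraints in the agent's problem, and two linear programs check it. No bound on the bit lengths of breakpoints is needed.
\end{description}

\paragraph{Techniques.}
The outline of the reduction is due to Klimm, Lippke, and Warode, and we keep their terms. A \emph{comb} has a reward curve that lies below a line and meets it on a prescribed set of \emph{contacts}. Two combs placed side by side meet the sum of their lines only at common contacts, and this can encode Subset Sum. Exponentially many contacts are produced by their \emph{translation extension}: one new element makes the old curve appear in two windows of shares.

The difficulty is to put both copies under one line, and to keep the curve below that line between the windows, where the marginal utility of the new element overtakes those of all old elements. In~\cite{KLW26}, two auxiliary elements interact with the new one, and their data are tuned so that the distance to the line first grows and then shrinks. Proving this requires tracking which elements have equal marginal utilities during the crossing.

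We separate the copying from the repair. First we add the new element alone, with a reward so large that the two copies are evident (Lemma~\ref{lem:switch}). The curve between the copies is then unknown, but it is Lipschitz, because the best response is a projection onto a convex set. Next we add three \emph{ramps}. They share no arc with anything built so far, so they merely add known functions to the reward. They align the two copies, and they are steep enough to override whatever happens in between (Lemma~\ref{lem:double}). The last step also becomes shorter: adding one large constant to all reward coefficients turns the comparison with a line into a comparison of the principal's utility with a threshold (Lemma~\ref{lem:convert}). The price is a larger instance. A doubling step uses seven elements instead of three, and the numbers have more bits, though still polynomially many.

\paragraph{Related work.}
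The closest work is~\cite{KLW26}. Besides combs, the translation extension, and the encoding of Subset Sum by perturbed digits, we take from it two further ideas. One is to work without sign constraints and add a modular function at the end. The other is to bound the principal's utility by a parabola. Our ramps resemble the capped linear summands that are used there once the recursion is complete. The new ingredient is their use inside the recursion, together with the Lipschitz bound.

Hardness results for a single continuous parameter are known in other settings. Disser and Skutella~\cite{DS19} encode Partition in parametric minimum-cost flows by perturbing recursive counting gadgets. Sugishita and Carvalho~\cite{SC25} prove NP-completeness for bilevel linear programs with one upper-level variable. Li, Liu, and You~\cite{LLY26} show that the Lipschitz constant of the solution path of a quadratic program with one parameter is hard to compute. None of these constructions is confined to a fixed polymatroid. Splitting the follower's optimality conditions into polyhedra, as in our proof of membership in NP, is standard in bilevel optimization; see, for example,~\cite{Buc23,SC25}.

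\section{Preliminaries}\label{sec:prelim}

\paragraph{Polymatroids and notation.}
For a finite set $E$, a vector $x\in\R^E$, and $S\subseteq E$, we put $x(S):=\sum_{e\in S}x_e$. The norm $\|\cdot\|$ is Euclidean, $\one$ is the all-ones vector, and $\dist(\alpha,\Gamma):=\min_{\gamma\in\Gamma}|\alpha-\gamma|$. A \emph{rank function} is a monotone submodular function $f\colon2^E\to\R$ with $f(\emptyset)=0$. Its polymatroid is
\[
P(f):=\{x\in\R^E_{\ge0}: x(S)\le f(S)\text{ for all }S\subseteq E\}.
\]

\paragraph{Contract model.}
An instance consists of a rank function $f$, rewards $m\in\Q^E_{>0}$, and curvatures $\beta\in\Q^E_{>0}$. For $\alpha\ge0$, the \emph{best response} $\xs(\alpha)$ is the unique maximizer of $\alpha m^\top x-\frac12\sum_e\beta_ex_e^2$ over $P(f)$. It depends continuously on $\alpha$. The principal's utility from a share $\alpha\in[0,1]$ is $\UP(\alpha):=(1-\alpha)\,m^\top\xs(\alpha)$, and $\as$ denotes a share that maximizes it.

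\paragraph{Cut forms.}
A \emph{cut form} $(D,c,\omega)$ on $E$ is a loopless digraph $D$ on $E$ with capacities $c\in\Q^D_{\ge0}$ and weights $\omega\in\Q^E$. It defines the function $f(S):=\cut_D(S)+\omega(S)$, where $\cut_D(S)$ is the capacity of the arcs leaving $S$. As in~\cite{KLW26}, $\Ccut$ is the class of instances whose rank function is given by a cut form, with all numbers in binary.

A \emph{flow} is any $\varphi\in\R^D$ with $0\le\varphi\le c$, and $(\partial\varphi)_e$ is its outflow minus its inflow at $e$. We associate with a cut form the polytope
\[
Z:=\{\omega+\partial\varphi:\varphi\text{ is a flow}\}.
\]
Every $y\in Z$ satisfies $y(E)=\omega(E)$. Part~(b) of the next lemma is a form of Gale's theorem~\cite{Gal57}. Appendix~\ref{app:prelim} proves the three lemmas of this section.

\begin{lemma}\label{lem:cut}
Let $f$ be defined by a cut form, and let $c^-_e$ be the total capacity of the arcs entering~$e$.
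\begin{enumerate}[label=(\alph*)]
\item The function $f$ is a rank function if and only if $\omega_e\ge c^-_e$ for all $e\in E$.
\item In this case, $P(f)=\{x\in\R^E_{\ge0}:x\le y\text{ for some }y\in Z\}$.
\end{enumerate}
\end{lemma}

Whenever we cannot compute a response, we rely on the following well-known property of projections.

\begin{lemma}\label{lem:lip}
Let $X\subseteq\R^E$ be nonempty, compact, and convex, let $m\in\R^E$, and let $x(\alpha)$ maximize $\alpha m^\top x-\frac12\|x\|^2$ over $X$. Then, for all $\alpha<\alpha'$,
\[
0\le m^\top x(\alpha')-m^\top x(\alpha)\le\|m\|^2(\alpha'-\alpha).
\]
\end{lemma}

\paragraph{Networks.}
Most of the reduction takes place on $Z$ instead of $P(f)$. A \emph{network} is a cut form with arbitrary weights, together with a vector $m\in\Z^E_{\ge0}$. For $\alpha\ge0$, its \emph{response} $x(\alpha)$ is the maximizer of $\alpha m^\top x-\frac12\|x\|^2$ over $Z$, and its \emph{reward} is $r(\alpha):=m^\top x(\alpha)$. The polytope of a disjoint union of networks is the product of their polytopes, so \emph{rewards add under disjoint unions}.

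A \emph{size bound} of a network is a positive integer
\[
M\ \ge\ \sum_{e\in E}(m_e+|\omega_e|)+\sum_{(u,v)\in D}c_{uv}.
\]
It satisfies $\|m\|\le M$ and $Z\subseteq[-M,M]^E$. Responses are recognized arc by arc.

\begin{lemma}\label{lem:opt}
Let $\varphi$ be a flow in a network, let $x:=\omega+\partial\varphi$, and call $\rho:=\alpha m-x$ the vector of \emph{marginals}. Then $x=x(\alpha)$ if and only if every arc $(u,v)$ has $\varphi_{uv}=c_{uv}$ when $\rho_u>\rho_v$, and $\varphi_{uv}=0$ when $\rho_u<\rho_v$.
\end{lemma}

\paragraph{Standard tools.}
We use four textbook results.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item The maximum value of a flow from a source to a sink equals the minimum capacity of a cut separating them~\cite{FF56}.
\item A feasible point $z$ maximizes a differentiable concave function $F$ subject to $Gz\le w$ if and only if $\nabla F(z)=G^\top\lambda$ for some $\lambda\ge0$ that is zero on all rows that are not tight at~$z$. These are the KKT conditions~\cite[\S5.5.3]{BV04}.
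\item Rational linear programs can be solved, or recognized as infeasible, in polynomial time~\cite[Ch.~13]{Sch86}.
\item Subset Sum is NP-complete~\cite{GJ79}. Given $a\in\Z^k_{>0}$ and an integer $T$, it asks whether $a^\top\chi=T$ for some $\chi\in\{0,1\}^k$.
\end{enumerate}

\section{Hardness for unit curvatures}\label{sec:hard}

The first sentence of the following theorem is~\cite[Thm.~4.1]{KLW26}. The second is a by-product of the new proof.

\begin{theorem}\label{thm:main}
The problem of deciding, for an instance of $\Ccut$ and a rational $\vartheta$, whether $\UP(\as)\ge\vartheta$ is NP-complete. It remains NP-hard when $\beta=\one$.
\end{theorem}

We give the complete construction in this section and verify it in Appendix~\ref{app:hard}.

\subsection{Combs and ramps}

The \emph{gap} of a network with respect to a line $p+q\alpha$ is the function $g(\alpha):=p+q\alpha-r(\alpha)$.

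\begin{definition}\label{def:comb}
Let $\Gamma\subseteq\Z_{\ge0}$ be finite and nonempty, and let $p\ge0$ and $q$ be integers with $1\le q\le\|m\|^2$. A network is a \emph{comb} with \emph{contact set} $\Gamma$ and \emph{line} $p+q\alpha$ if its gap vanishes on $\Gamma$ and satisfies $g(\alpha)\ge\dist(\alpha,\Gamma)$ for all $\alpha\ge0$.
\end{definition}

Let $h\ge1$ be an integer and let $0\le\alpha_1\le\alpha_2$ be rational. The \emph{$h$-ramp on $[\alpha_1,\alpha_2]$} is the network with two elements $1,2$, one arc $(1,2)$ of capacity $h(\alpha_2-\alpha_1)$, the weights $\omega=(0,-2h\alpha_1)$, and the rewards $m=(2h,0)$. The absolute values of these numbers sum to at most $2h(1+\alpha_2)$.

\begin{lemma}\label{lem:ramp}
The reward of the $h$-ramp on $[\alpha_1,\alpha_2]$ is zero up to $\alpha_1$, has slope $2h^2$ on $[\alpha_1,\alpha_2]$, and is constant from $\alpha_2$ on.
\end{lemma}

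In particular, for an integer $\gamma\ge0$, the $1$-ramp on $[0,\gamma]$ has the reward $2\min(\alpha,\gamma)$. Its gap with respect to the line $\gamma+\alpha$ is $|\alpha-\gamma|$. So it is a comb with the single contact $\gamma$, and our recursion starts from it.

\subsection{Doubling the contacts}

We first copy the reward curve from the window $[0,L]$ to the window $[\mu,\mu+L]$. The device is the translation extension of~\cite{KLW26}, with crude parameters.

\begin{definition}\label{def:switch}
Let $N$ be a network on a set $E$ of $n$ elements with size bound $M$, and let $0\le L<\mu$ be integers. The network $\tilde N$ arises from $N$ by adding an element $b$ and, for every $e\in E$, an arc $(b,e)$ of capacity $d_e$, where
\[
m_b:=(n+3)\mu M,\qquad \omega_b:=Lm_b+\mu M,\qquad d_e:=\mu(M-m_e).
\]
We put $J:=\sum_{e\in E}(m_b-m_e)d_e$.
\end{definition}

The new arcs are empty in the first window and saturated in the second. Their capacities are such that saturating them and advancing $\alpha$ by $\mu$ raises all old marginals by the same amount, which the old arcs do not notice.

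\begin{lemma}\label{lem:switch}
The rewards $r$ of $N$ and $\tilde r$ of $\tilde N$ satisfy
\[
\tilde r(\alpha)=r(\alpha)+m_b\omega_b\quad\text{and}\quad\tilde r(\alpha+\mu)=\tilde r(\alpha)+J\qquad\text{for all }\alpha\in[0,L].
\]
\end{lemma}

If $N$ is a comb whose line has slope $q$, then the second copy of its reward is too high by $J-q\mu$. Three ramps correct this and open a gap outside the windows.

\begin{definition}\label{def:step}
Let $N$ be a comb with contact set $\Gamma$, line $p+q\alpha$, and size bound $M$. Let $L:=\max\Gamma$, let $\mu>L$ be an integer, and form $\tilde N$ as in Definition~\ref{def:switch}. Put
\[
h:=\mu m_b,\qquad K:=2h^2,\qquad s:=\frac{L+\mu}2+\frac{J-q\mu}{2K}.
\]
The network $N'$ is the disjoint union of $\tilde N$ and the $h$-ramps on $[0,L]$, on $[s,\mu]$, and on $[s,\mu+L]$.
\end{definition}

We will see that $L\le s\le\mu$. Adding the ramps and raising the slope of the line by $K$ changes the gap by a continuous function $\psi$ with $\psi(0)=0$. By Lemma~\ref{lem:ramp}, its slopes are as follows.
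\begin{equation}\label{eq:psi}
\begin{array}{lccccc}
\toprule
\text{interval} & [0,L] & [L,s] & [s,\mu] & [\mu,\mu+L] & [\mu+L,\infty)\\
\midrule
\text{rising ramps} & 1 & 0 & 2 & 1 & 0\\
\text{slope of }\psi & 0 & K & -K & 0 & K\\
\bottomrule
\end{array}
\end{equation}
Thus $\psi$ is constant on both windows and has a steep peak between them. The position $s$ of the peak is chosen to align the two copies.

\begin{lemma}\label{lem:double}
The network $N'$ is well defined. It is a comb with contact set $\Gamma\cup(\Gamma+\mu)$ and line $(p+m_b\omega_b)+(q+K)\alpha$. It has $n+7$ elements and the size bound $14(n+3)\mu^3M$.
\end{lemma}

Repeating the step gives a comb whose contacts are subset sums.

\begin{proposition}\label{prop:gadget}
Let $\gamma\ge0$ and $\mu_1,\dots,\mu_k$ be integers with $\mu_i>\gamma+\sum_{j<i}\mu_j$ for all $i$. In polynomial time, one can compute a comb on $7k+2$ elements with contact set
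\[
\Bigl\{\gamma+\sum_{i=1}^k\chi_i\mu_i:\chi\in\{0,1\}^k\Bigr\},
\]
together with its line and a size bound.
\end{proposition}

\subsection{The reduction}

It remains to pass from networks to contracts. We raise all weights by $M$, which gives a rank function, and all rewards by a large constant $C$. The agent then exhausts its capacities already at very small shares, and the reward gains a large constant term. Rescaling the share turns the line into $A(1+t)$, where $t$ is the new share. The principal's utility is then governed by the parabola $A(1-t^2)$, which is almost flat over the small shares that carry the contacts.

\begin{lemma}\label{lem:convert}
Consider a network $(D,c,\omega,m)$ on $n\ge2$ elements with size bound $M$. Let $p\ge0$ and $q,L\ge1$ be integers, and let $g$ be the gap with respect to $p+q\alpha$. Put
\[
C:=8Mq^2L^2,\qquad A:=p+M\,m(E)+C\bigl(\omega(E)+nM\bigr),\qquad \sigma:=\frac qA,\qquad \vartheta:=\frac{A-1/2}{\sigma}.
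\]
The cut form $(D,c,\omega+M\one)$, the rewards $(m+C\one)/\sigma$, and $\beta=\one$ define an instance of $\Ccut$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $g(\gamma)=0$ for some $\gamma\in[1,L]$, then $\UP(\as)\ge\vartheta$.
\item If $g(\alpha)\ge1$ for all $\alpha\ge0$, then $\UP(\as)<\vartheta$.
\end{enumerate}
\end{lemma}

Given an instance $(a,T)$ of Subset Sum, let $H:=1+\sum_ia_i$. We apply Lemma~\ref{lem:convert} to the disjoint union of two combs with the contact sets
\begin{equation}\label{eq:contacts}
\begin{aligned}
\Gamma_1&:=\Bigl\{\sum_{i=1}^k\chi_i(2^{i-1}H+a_i):\chi\in\{0,1\}^k\Bigr\},\\
\Gamma_2&:=\Bigl\{T+\sum_{i=1}^k\chi_i2^{i-1}H:\chi\in\{0,1\}^k\Bigr\}.
\end{aligned}
\end{equation}
These sets intersect exactly for yes-instances. The gap of the union vanishes at a common contact, and it is at least $1$ everywhere if there is none. Appendix~\ref{app:main} supplies the details and proves membership in NP.

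\section{Conclusion and open problems}\label{sec:conclusion}

The hardness of choosing a share can be proved without understanding most of the best-response path. It suffices to know the response in two windows, to bound the slope of the reward elsewhere, and to add disjoint ramps that dominate this bound. Unequal curvatures play no role.

Our numbers are exponentially large, so the question of~\cite{KLW26} whether the problem is strongly NP-hard stays open. Moreover, every doubling step joins one new element to all earlier ones. It would be interesting to know whether the problem remains hard when the digraph of the cut form has bounded degree or bounded treewidth.

\appendix

\section{Omitted proofs for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
(a) An arc with an end in $S$ either leaves $S$ or has its head in $S$. Hence
\[
f(S)=\sum_{(u,v)\in D:\ \{u,v\}\cap S\ne\emptyset}c_{uv}\ +\ \sum_{e\in S}(\omega_e-c^-_e).
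\]
The first sum is a weighted coverage function, hence a rank function. So $f$ is a rank function if $\omega\ge c^-$. The converse follows from $f(E)-f(E\setminus\{e\})=\omega_e-c^-_e$.

(b) If $0\le x\le\omega+\partial\varphi$ for a flow $\varphi$, then $x(S)\le\omega(S)+\cut_D(S)=f(S)$ for all $S$. Conversely, let $x\in P(f)$. Write $z:=x-\omega=z^+-z^-$ with $z^+,z^-\ge0$. Add to $D$ a source with an arc of capacity $z^+_e$ to each $e$, and a sink with an arc of capacity $z^-_e$ from each $e$. The cut formed by the source and a set $S\subseteq E$ has capacity
\[
z^+(E\setminus S)+\cut_D(S)+z^-(S)=z^+(E)+f(S)-x(S)\ge z^+(E).
\]
So a maximum flow saturates all arcs at the source. Its restriction $\varphi$ to $D$ satisfies $\partial\varphi\ge z^+-z^-$, that is, $x\le\omega+\partial\varphi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Let $\delta:=x(\alpha')-x(\alpha)$. Optimality of the two points gives $(\alpha m-x(\alpha))^\top\delta\le0$ and $(\alpha'm-x(\alpha'))^\top\delta\ge0$. Subtracting and applying the Cauchy--Schwarz inequality, we get
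\[
\|\delta\|^2\le(\alpha'-\alpha)\,m^\top\delta\le(\alpha'-\alpha)\|m\|\,\|\delta\|.
\]
Thus $m^\top\delta\ge0$ and $\|\delta\|\le(\alpha'-\alpha)\|m\|$, and the latter gives $m^\top\delta\le\|m\|^2(\alpha'-\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
As a function of $\varphi$, the objective is concave, and its partial derivative with respect to $\varphi_{uv}$ is $\rho_u-\rho_v$. The stated conditions are the optimality conditions on the box $0\le\varphi\le c$.
\end{proof}

\section{Omitted proofs for Section~\ref{sec:hard}}\label{app:hard}

\subsection{The comb gadget}

\begin{proof}[Proof of Lemma~\ref{lem:ramp}]
A flow $\varphi$ on the arc gives $x=(\varphi,-2h\alpha_1-\varphi)$, and so $\rho_1-\rho_2=2\bigl(h(\alpha-\alpha_1)-\varphi\bigr)$. By Lemma~\ref{lem:opt}, the optimal $\varphi$ is the point of $[0,h(\alpha_2-\alpha_1)]$ nearest to $h(\alpha-\alpha_1)$. The reward is $2h\varphi$.
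\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Fix $\alpha\in[0,L]$. Let $\varphi$ be a flow in $N$ that yields $x(\alpha)$, and let $\rho$ be its marginals. For every $e\in E$, we have $|\rho_e|\le(L+1)M\le\mu M$ and $0\le d_e\le\mu M$.

At $\alpha$, extend $\varphi$ by zero on the new arcs. The old marginals do not change, and the marginal of $b$ is
\[
\alpha m_b-\omega_b\le-\mu M\le\rho_e\qquad\text{for all }e\in E.
\]
By Lemma~\ref{lem:opt}, the response of $\tilde N$ at $\alpha$ is $(x(\alpha),\omega_b)$.

At $\alpha+\mu$, extend $\varphi$ by saturating the new arcs. This gives the point $(x(\alpha)-d,\ \omega_b+d(E))$. The marginal of $e\in E$ becomes
\[
(\alpha+\mu)m_e-x_e(\alpha)+d_e=\rho_e+\mu M\le2\mu M.
\]
The differences between old marginals are unchanged, so the old arcs still satisfy the conditions of Lemma~\ref{lem:opt}. So do the new arcs, because the marginal of $b$ is
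\[
(\alpha+\mu)m_b-\omega_b-d(E)\ge(\mu-L)m_b-(n+1)\mu M\ge2\mu M.
\]
Hence this point is the response at $\alpha+\mu$. Taking the rewards of the two responses proves both identities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
Let $g$ be the gap of $N$, and let $\tilde g$ be the gap of $\tilde N$ with respect to the line $p+m_b\omega_b+q\alpha$. By Lemma~\ref{lem:switch},
\begin{equation}\label{eq:copies}
\tilde g(\alpha)=g(\alpha)\quad\text{and}\quad\tilde g(\alpha+\mu)=g(\alpha)-(J-q\mu)\qquad\text{for }\alpha\in[0,L].
\end{equation}
Put $\Lambda:=\|m\|^2+m_b^2$, where $m$ is the reward vector of $N$. By Lemma~\ref{lem:lip}, all difference quotients of $\tilde r$ lie in $[0,\Lambda]$. As $0\le q\le\Lambda$, the function $\tilde g$ is $\Lambda$-Lipschitz. Since $\|m\|\le M<m_b$, we have $\Lambda+1\le2m_b^2$, and therefore
\begin{equation}\label{eq:steep}
K=2\mu^2m_b^2\ge\mu(\Lambda+1).
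\end{equation}
In particular, $|J-q\mu|=|\tilde g(\mu)-\tilde g(0)|\le\Lambda\mu\le K$. So $s$ is within $1/2$ of the midpoint of $[L,\mu]$. As $\mu-L\ge1$, this gives $L\le s\le\mu$, and $N'$ is well defined.

The gap of $N'$ with respect to the claimed line is $g'=\tilde g+\psi$, with $\psi$ as in~\eqref{eq:psi}. Let $\Gamma':=\Gamma\cup(\Gamma+\mu)$. We first look at the windows. On $[0,L]$ we have $\psi=0$, and on $[\mu,\mu+L]$ we have
\[
\psi=K(s-L)-K(\mu-s)=J-q\mu.
\]
So~\eqref{eq:copies} gives $g'(\alpha)=g'(\alpha+\mu)=g(\alpha)$ for $\alpha\in[0,L]$. Hence $g'$ vanishes on $\Gamma'$ and is at least $\dist(\cdot,\Gamma')$ on both windows.

Now let $\alpha$ lie in $[L,s]$, in $[s,\mu]$, or in $[\mu+L,\infty)$, and let $\alpha_0$ be $L$, $\mu$, or $\mu+L$, respectively. Then $\alpha_0$ belongs to a window, and $\psi(\alpha)=\psi(\alpha_0)+K|\alpha-\alpha_0|$. By the Lipschitz bound and~\eqref{eq:steep},
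\[
g'(\alpha)\ge g'(\alpha_0)+(K-\Lambda)|\alpha-\alpha_0|\ge\dist(\alpha_0,\Gamma')+|\alpha-\alpha_0|\ge\dist(\alpha,\Gamma').
\]
The coefficients of the new line are nonnegative integers. Moreover, $1\le q+K\le\|m\|^2+(2h)^2$, which is at most the squared norm of the reward vector of $N'$. Thus $N'$ is a comb.

It remains to bound the size. The data of $N$, of $b$, and of the new arcs contribute at most
\[
M+(L+1)m_b+\mu M+n\mu M\le(\mu+1)m_b\le2\mu^2m_b.
\]
Each ramp contributes at most $2h(1+\mu+L)\le4\mu^2m_b$. The total is at most $14\mu^2m_b=14(n+3)\mu^3M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
Start with the $1$-ramp on $[0,\gamma]$, which has the size bound $M_0:=2(1+\gamma)$, and apply Lemma~\ref{lem:double} with $\mu=\mu_1,\dots,\mu_k$ in turn. This is allowed, since the largest contact before step $i$ is $\gamma+\sum_{j<i}\mu_j<\mu_i$. The final contact set is as claimed.

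After step $i$, there are $7i+2$ elements, and $M_i:=14(7i-2)\mu_i^3M_{i-1}$ is a size bound. So $\log M_k=O(k\log(2k\mu_k))$. Step $i$ leaves the existing network data unchanged. The numbers that it creates are bounded by a fixed polynomial in $M_i$, and they are integer multiples of $1/(2K)$, where $2K\le4M_i^2$. Hence all numbers have polynomial bit length, and the explicit formulas are evaluated in polynomial time.
\end{proof}

\subsection{From networks to contracts}

\begin{proof}[Proof of Lemma~\ref{lem:convert}]
We have $\omega(E)+nM\ge(n-1)M\ge1$, so $A\ge C$, and $\sigma$ and the new rewards are positive. As $\omega_e+M\ge c^-_e$, Lemma~\ref{lem:cut}(a) shows that the new cut form defines a rank function $f$. Thus the instance lies in $\Ccut$.

Let $m':=m+C\one$. At the share $\sigma\alpha$, the agent maximizes $u(x):=\alpha m'^\top x-\frac12\|x\|^2$ over $P(f)$. Put $R(\alpha):=m'^\top\xs(\sigma\alpha)$ for $\alpha\ge0$. Then $R$ is nondecreasing by Lemma~\ref{lem:lip}, and
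\[
\sigma\,\UP(\sigma\alpha)=(1-\sigma\alpha)R(\alpha)\qquad\text{whenever }\sigma\alpha\le1.
\]

We compute $R(\alpha)$ for $\alpha\ge\varepsilon:=2M/C=1/(4q^2L^2)$. Let $Z$ be the polytope of the network. By Lemma~\ref{lem:cut}(b), $P(f)$ consists of the nonnegative vectors that lie below some point of $Z+M\one\subseteq[0,2M]^E$. As $\alpha m'_e\ge2M$ for all $e$, the function $u$ is nondecreasing in every coordinate on $[0,2M]^E$. So its maximum over $P(f)$ is attained on $Z+M\one$. Since $y(E)=\omega(E)$ for all $y\in Z$, the functions $u(y+M\one)$ and $\alpha m^\top y-\frac12\|y\|^2$ differ by a constant on $Z$. Hence $\xs(\sigma\alpha)=x(\alpha)+M\one$, and
\begin{equation}\label{eq:R}
R(\alpha)=r(\alpha)+A-p=A(1+\sigma\alpha)-g(\alpha)\qquad\text{for }\alpha\ge\varepsilon.
\end{equation}

(a) We have $\gamma\ge\varepsilon$ and $\sigma\gamma\le qL/C\le1$. By~\eqref{eq:R},
\[
\sigma\,\UP(\sigma\gamma)=A(1-\sigma^2\gamma^2)=A-\frac{q^2\gamma^2}A\ge A-\frac{q^2L^2}C\ge A-\frac18>\sigma\vartheta.
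\]

(b) Let $t=\sigma\alpha$ be any share in $[0,1]$. By monotonicity,~\eqref{eq:R}, and $A\sigma\varepsilon=q\varepsilon\le1/4$,
\[
R(\alpha)\le R(\alpha+\varepsilon)\le A(1+t)-\frac34.
\]
As $A\ge1$ and $t^2-t+1\ge3/4$, it follows that
\[
\sigma\,\UP(t)\le A-At^2-\frac34(1-t)\le A-\frac34(t^2-t+1)\le A-\frac9{16}<\sigma\vartheta.\qedhere
\]
\end{proof}

\subsection{NP-completeness}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with hardness. Let $(a,T)$ be an instance of Subset Sum. We may assume that $1\le T\le\sum_ia_i$, as all other instances are trivial. Let $H:=1+\sum_ia_i$. We apply Proposition~\ref{prop:gadget} once with $\gamma=0$ and $\mu_i=2^{i-1}H+a_i$, and once with $\gamma=T$ and $\mu_i=2^{i-1}H$. In both cases,
\[
\gamma+\sum_{j<i}\mu_j<(2^{i-1}-1)H+H\le\mu_i,
\]
as required. We obtain two combs with the contact sets $\Gamma_1$ and $\Gamma_2$ of~\eqref{eq:contacts}. Note that $\Gamma_2\subseteq[1,2^kH]$.

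If $a^\top\chi=T$, then $\chi$ gives the same point in $\Gamma_1$ and in $\Gamma_2$. Conversely, a common point gives some $\chi$ with $a^\top\chi\equiv T\pmod H$. Both sides lie in $[0,H)$, so $a^\top\chi=T$.

Take the disjoint union of the two combs, with the sum of their lines and the sum of their size bounds. Its gap $g$ is the sum of the two gaps. For a yes-instance, $g$ vanishes at a point of $\Gamma_1\cap\Gamma_2\subseteq[1,2^kH]$. For a no-instance, $\Gamma_1$ and $\Gamma_2$ are disjoint sets of integers, so
\[
g(\alpha)\ge\dist(\alpha,\Gamma_1)+\dist(\alpha,\Gamma_2)\ge1\qquad\text{for all }\alpha\ge0.
\]
Lemma~\ref{lem:convert} with $L:=2^kH$ now yields, in polynomial time, an instance of $\Ccut$ with $\beta=\one$ and a threshold $\vartheta$ such that $\UP(\as)\ge\vartheta$ exactly if $(a,T)$ is a yes-instance.

We turn to membership in NP, for arbitrary $\beta$. Valid inputs are recognized in polynomial time by Lemma~\ref{lem:cut}(a). By Lemma~\ref{lem:cut}(b), the agent maximizes over the pairs $z=(x,\varphi)$ with $0\le x\le\omega+\partial\varphi$ and $0\le\varphi\le c$. Write this system, which has polynomial size, as $Gz\le w$. A certificate is a set $I$ of its rows. Let $Q_I$ be the rational polyhedron of all $(\alpha,z,\lambda)$ with
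\begin{gather*}
0\le\alpha\le1,\qquad Gz\le w,\qquad\lambda\ge0,\qquad G^\top\lambda=\bigl(\alpha m-\operatorname{diag}(\beta)\,x,\ 0\bigr),\\
(Gz)_i=w_i\ \text{ for }i\in I,\qquad\lambda_i=0\ \text{ for }i\notin I.
\end{gather*}
By the KKT conditions, every point of $Q_I$ has $x=\xs(\alpha)$, and every share $\alpha\in[0,1]$ occurs in some $Q_I$.

The verifier rejects if $Q_I$ is empty. Otherwise it minimizes and maximizes $\alpha$ over $Q_I$ by linear programming. This gives shares $\alpha_1\le\alpha_2$ and their best responses. As $Q_I$ is convex, $\xs$ is the linear interpolation of these two responses on $[\alpha_1,\alpha_2]$. So on this interval $\UP$ is a known rational polynomial of degree at most two. The verifier computes its maximum on the interval, which is attained at an endpoint or at the vertex of the parabola, and accepts if it is at least $\vartheta$. Acceptance implies $\UP(\as)\ge\vartheta$. Conversely, if $\UP(\as)\ge\vartheta$, then any $I$ for which $\as$ occurs in $Q_I$ is accepted.
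\end{proof}

\section*{AI methodology}
This paper was written by the language model Claude (Anthropic). Its proofs have not been machine-checked.

\begin{thebibliography}{99}

\bibitem{BV04}
S.~Boyd and L.~Vandenberghe.
\emph{Convex Optimization}. Cambridge University Press, 2004.

\bibitem{Buc23}
C.~Buchheim.
Bilevel linear optimization belongs to NP and admits polynomial-size KKT-based reformulations.
\emph{Operations Research Letters} 51(6), 2023. arXiv:2307.06639.

\bibitem{DS19}
Y.~Disser and M.~Skutella.
The simplex algorithm is NP-mighty.
\emph{ACM Transactions on Algorithms} 15(1), 2019. arXiv:1311.5935.

\bibitem{DEFK21}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Combinatorial contracts.
In \emph{Proc.\ FOCS}, 2021.

\bibitem{DFT24}
P.~D\"utting, M.~Feldman, and I.~Talgam-Cohen.
Algorithmic contract theory: A survey.
\emph{Foundations and Trends in Theoretical Computer Science} 16, 2024.

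\bibitem{FF56}
L.~R. Ford, Jr.\ and D.~R. Fulkerson.
Maximal flow through a network.
\emph{Canadian Journal of Mathematics} 8:399--404, 1956.

\bibitem{Gal57}
D.~Gale.
A theorem on flows in networks.
\emph{Pacific Journal of Mathematics} 7(2):1073--1082, 1957.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}. Freeman, 1979.

\bibitem{HM91}
B.~Holmstr\"om and P.~Milgrom.
Multitask principal--agent analyses: Incentive contracts, asset ownership, and job design.
\emph{Journal of Law, Economics, and Organization} 7:24--52, 1991.

\bibitem{KLW26}
M.~Klimm, P.~Lippke, and P.~Warode.
The complexity of continuous contract design over polymatroids.
arXiv:2611.04934, 2026.

\bibitem{LLY26}
X.~Li, K.~Liu, and K.~You.
APX-hardness of computing Lipschitz constants for multi-parametric quadratic programs.
arXiv:2606.03862, 2026.

\bibitem{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

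\bibitem{SC25}
N.~Sugishita and M.~Carvalho.
Complexity of bilevel linear and bilevel pricing problems with a single upper-level variable.
arXiv:2510.21126, 2025.

\end{thebibliography}

\end{document}
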